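\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\allowdisplaybreaks

\title{\bf Ordering of Robust Principal Components:\\
A Resolution of the Kraus--Panaretos Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The median covariation matrix, or spatial dispersion operator, is the Frobenius median of the outer product of a centred observation with itself. Under sign symmetry it has the eigenvectors of the covariance, and Kraus and Panaretos conjectured in 2012 that it also ranks them in the same order. We prove the conjecture for elliptical distributions, in finite or infinite dimension and without density or moment assumptions. Every relative eigenvalue gap retains more than a fraction $(9-4\sqrt2)/7\approx0.478$ of its size, and this constant is best possible. Outside the elliptical model we show that the conjecture is false, even for independent, identically distributed, bounded scores. For the dispersion operator with loss $y^p$, $1\le p\le2$, the order is preserved for all exchangeable scores if and only if $p\ge4-2\sqrt2$. We also prove that the median covariation matrix determines the scatter in Gaussian and multivariate $t$ models.
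\end{abstract}

\noindent{\it Keywords:} elliptical distribution; Fisher consistency; functional data; median covariation matrix; spatial median

\section{Introduction}

\subsection{Background}

Principal component analysis uses two features of a covariance operator: its eigenvectors, and the order of its eigenvalues. The order decides which directions are kept. A robust substitute for the covariance must therefore reproduce both features if it is to estimate the same principal subspaces.

For the spatial sign covariance matrix, which underlies the spherical principal components of \citet{locantore}, this is well understood. At elliptical distributions it preserves the eigenvectors and their order; see \citet{marden} and \citet{durre}, and \citet{gervini} for functional data. \citet{raymaekers} prove the same for general radial weights when the density is a decreasing function of the Mahalanobis distance. In all these cases the robust matrix is an explicit expectation, and the weight of an observation depends only on its length.

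A different substitute is obtained by replacing the mean of $X\otimes X$ by its spatial median in the Frobenius norm. It was introduced, within a family of dispersion operators indexed by a loss function, by \citet{kraus}, who used it to construct resistant two-sample tests for functional data. \citet{cardot} call it the median covariation matrix (MCM) and develop recursive algorithms for online principal component analysis. It has breakdown point one half and can be computed in high dimensions. It has since been applied to model-based clustering \citep{robin} and to outlier detection in data streams \citep{guillot}.

\subsection{The ordering conjecture}

\citet{kraus} showed that, under a symmetry assumption, a dispersion operator has the eigenfunctions of the covariance. They conjectured that the order of the eigenfunctions is also the same. We take the conjecture in the form recorded by \citet[Section 2.1]{cardot}. To our knowledge no proof or counterexample has appeared, even for Gaussian data. The property is nevertheless relied upon. It is needed if the leading eigenvectors of the MCM are to estimate principal components, and the covariance reconstruction of \citet{robin} pairs the two spectra in decreasing order.

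The obstacle is that the MCM $\Gamma$ is defined implicitly. It is a weighted covariance with weights $\|X\otimes X-\Gamma\|^{-1}$. These weights depend on the very eigenvalues that are to be compared, and they favour whichever direction $\Gamma$ already favours. They are not symmetric in the coordinates, and they are not monotone in $\|X\|$.

We show that the answer depends on the model. Write $\lambda_k$ for the eigenvalues of the covariance, or scatter, and $\gamma_k$ for the corresponding eigenvalues of $\Gamma$. For every elliptical distribution without an atom at its centre,
\begin{equation}\label{e:main}
\lambda_i>\lambda_j\quad\Longrightarrow\quad
\frac{\gamma_i-\gamma_j}{\gamma_i+\gamma_j}>c\,\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j},
\qquad c=\frac{9-4\sqrt2}{7},
\end{equation}
and $c$ cannot be increased. In contrast, with independent and identically distributed scores the MCM can reverse the first two components, however large $\lambda_1/\lambda_2$ is. A small change of loss removes this defect: raising the Frobenius distance to the power $4-2\sqrt2\approx1.172$ restores the order for all exchangeable scores, and no smaller power does so.

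\subsection{Outline of the paper}

Section 2 describes the models and losses. Section 3 reduces the comparison of two eigenvalues to the sign of one expectation. The main theorems are stated in Section 4, and Section 5 gives consequences for principal subspaces together with an example in closed form. Section 6 concludes. All proofs are in the Supplementary Material that follows Section 6.

\section{Models and losses of interest}

\subsection{Score models}

Let $H$ be a real separable Hilbert space of dimension $d\in\{2,3,\ldots,\infty\}$, with orthonormal basis $(e_k)$. We put the centre of symmetry at the origin and consider
\begin{equation}\label{e:model}
X=\sum_k X_ke_k,\qquad X_k=\lambda_k^{1/2}\beta_k,\qquad\lambda_k>0,
\end{equation}
where the series converges almost surely. Throughout, the joint law of the scores $\beta_k$ is assumed to be unchanged when the sign of any one score is reversed. If $\E\beta_k^2=1$ for all $k$, then the $\lambda_k$ are the eigenvalues of the covariance operator. Otherwise they are scatter parameters.

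We call $X$ \emph{elliptical} if the law of the scores is invariant under orthogonal transformations of finitely many coordinates. This covers all non-degenerate elliptical laws in $\R^d$, with or without a density, as well as scale mixtures of Gaussian processes. The scores are \emph{exchangeable} if their law is invariant under the interchange of any two of them. Elliptical scores and independent, identically distributed (i.i.d.) scores are both exchangeable.

\subsection{Dispersion operators}

Let $\A$ be the space of self-adjoint Hilbert--Schmidt operators on $H$, with the Frobenius inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$, and put $Z=X\otimes X\in\A$. We consider losses $\rho(y)=\int_0^y\psi$, where
\begin{equation}\label{e:loss}
\psi\text{ is positive and non-decreasing, and }w(y)=\psi(y)/y\text{ is non-increasing, on }(0,\infty).
\end{equation}
These conditions make $\psi$ continuous. They hold for $\rho(y)=y^p$ with $1\le p\le2$, and for the Huber loss. The dispersion operator $\Gamma$ is the minimizer over $\A$ of
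\[
M(A)=\E\{\rho(\|Z-A\|)-\rho(\|Z\|)\}.
\]
The loss $\rho(y)=y$ gives the MCM and $\rho(y)=y^2$ gives the covariance.

We assume throughout that $\E\psi(1+\|X\|^2)<\infty$, which is no restriction for the MCM. We also make the usual assumption that the law of $Z$ is not concentrated on a straight line. This is automatic for a non-zero elliptical $X$, because a $2\times2$ diagonal block of $Z$ is then a mixture of continuous distributions on ellipses. The following facts are essentially known \citep{kemperman,kraus}; a short proof is included for completeness.

\begin{proposition}\label{p:basic}
(i) The function $M$ is continuous and strictly convex, and tends to infinity with $\|A\|$. It has a unique minimizer on every closed linear subspace of $\A$, and $\Gamma=\sum_k\gamma_k\,e_k\otimes e_k$ with all $\gamma_k\ge0$.

\noindent(ii) If $\PP(Z=A)=0$ or $\psi(0+)=0$, then the derivative of $M$ at $A$ in the direction $V$ is
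\begin{equation}\label{e:deriv}
M'(A;V)=-\E\{w(\|Z-A\|)\langle Z-A,V\rangle\},
\end{equation}
where the integrand is taken to be zero when $Z=A$.
\end{proposition}

\section{Comparing two eigenvalues}

\subsection{The main idea}

Instead of studying the estimating equation at $\Gamma$, we minimize $M$ on a hyperplane where the relative gap has a prescribed value $\theta$. We then find the side of the hyperplane on which $M$ decreases. By convexity, $\Gamma$ lies on that side.

Fix $i\ne j$ and $0\le\theta<1$, and write
\[
S=X_i^2+X_j^2,\qquad\Delta=X_i^2-X_j^2.
\]
Let $\LL_\theta$ be the space of diagonal operators in $\A$ whose $i$th and $j$th entries are $g(1+\theta)$ and $g(1-\theta)$ for some real $g$. Let $A_\theta$ be the minimizer of $M$ on $\LL_\theta$.

\begin{proposition}\label{p:compare}
Suppose that $\PP(Z=A_\theta)=0$ or $\psi(0+)=0$, and put
\begin{equation}\label{e:B}
B_\theta=\E\{(\Delta-\theta S)\,w(\|Z-A_\theta\|)\}.
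\end{equation}
If $B_\theta\neq0$, then $\gamma_i-\gamma_j-\theta(\gamma_i+\gamma_j)$ is non-zero and has the sign of $B_\theta$.
\end{proposition}

\subsection{Calculation of the Frobenius distance}

The operator $A_\theta$ is unknown, but we shall need only its form. Take $A\in\LL_\theta$ and put $D=\|Z-A\|$. Splitting $H$ into the span of $e_i,e_j$ and its orthogonal complement gives
\begin{equation}\label{e:D}
D^2=S^2-2g(S+\theta\Delta)+2g^2(1+\theta^2)+2TS+C.
\end{equation}
Here the first three terms come from the $2\times2$ block, $T=\sum_{k\ne i,j}X_k^2$, and $C$ is the squared norm of the complementary diagonal block of $Z-A$. Note that $T$ and $C$ are non-negative and do not involve $\beta_i$ or $\beta_j$. Nothing else about the remaining coordinates is used, which is why the results do not depend on the dimension.

\subsection{A quadratic inequality}

The constant in \eqref{e:main} is the root in $(0,1/2)$ of $(1+c)^2=8(1-c)^2$. It enters through the next result, which will limit how fast $D$ can grow relative to $S$.

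\begin{proposition}\label{p:quad}
For $|s|\le c$, put $q=2-(2+4s/3)(c-s)/(1-s)$. Then $q\ge1$ and, for all real $x$ and $g$,
\[
(q-1)x^2-\{2q(1+s)-(1+c)\}gx+2q(1+s^2)g^2\ge0.
\]
\end{proposition}

\section{Ordering and identifiability}

Theorems 1--3 have a common layout. Part (i) establishes the order of the eigenvalues in a class of models, and part (ii) shows by an example where the conclusion stops.

\subsection{Elliptical distributions}

\begin{theorem}\label{t:ell}
(i) Let $X$ be elliptical with $\PP(X=0)=0$, and let $\rho$ satisfy \eqref{e:loss}. Then all $\gamma_k$ are positive, $\lambda_i=\lambda_j$ implies $\gamma_i=\gamma_j$, and \eqref{e:main} holds.

\noindent(ii) Let $\rho(y)=y$. If $c$ is replaced by any larger number, then \eqref{e:main} fails for some bounded elliptical $X$ in $\R^2$ with $\PP(X=0)=0$.
\end{theorem}

Note that the radial distribution in part (i) is arbitrary. The constant is the same for all dimensions, radial distributions and losses, and it does not depend on the rest of the spectrum.

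\subsection{Exchangeable scores}

\begin{theorem}\label{t:exch}
Let $\rho(y)=y^p$.

\noindent(i) If $4-2\sqrt2\le p\le2$ and the scores are exchangeable, then $\lambda_i>\lambda_j$ implies $\gamma_i>\gamma_j$.

\noindent(ii) If $1\le p<4-2\sqrt2$, there is a model in $\R^2$, with finitely supported exchangeable scores of unit variance, in which $\lambda_1>\lambda_2$ and $\gamma_1<\gamma_2$.
\end{theorem}

At the critical exponent, the integrability assumption asks only for a moment of $\|X\|$ of order $6-4\sqrt2\approx0.343$. The price of taking $p>1$ is that $\psi$ is no longer bounded.

\subsection{Independent scores}

\begin{theorem}\label{t:iid}
(i) Let $\rho$ satisfy \eqref{e:loss}. Suppose that the scores are i.i.d.\ with an even density $f$ such that $z\mapsto f(e^z)$ is log-concave. Then $\lambda_i>\lambda_j$ implies $\gamma_i>\gamma_j$.

\noindent(ii) Let $\rho(y)=y$, and fix $d\in\{2,3,\ldots,\infty\}$ and $\lambda_1>\lambda_2>0$. There are i.i.d., symmetric, finitely supported scores of unit variance and, if $d>2$, further eigenvalues with $\lambda_2>\lambda_3>\cdots>0$, for which $\gamma_1<\gamma_2$.
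\end{theorem}

The condition in part (i) is the monotone likelihood ratio property for the scale family of $|\beta_1|$. It holds for every even log-concave density, including the normal, Laplace, logistic and uniform densities, and for every Student $t$ density.

\subsection{Recovery of the scatter}

The method of \citet{robin} rebuilds the covariance from the MCM when the law of the standardized observation is known. This presupposes that the MCM determines the covariance. The next result confirms this in the two models used in their simulations.

\begin{theorem}\label{t:ident}
Let $\rho(y)=y$.

\noindent(i) Two centred Gaussian laws on $H$ with injective covariance operators and the same MCM are equal.

\noindent(ii) Two centred multivariate $t$ laws on $\R^d$ with the same degrees of freedom $\nu>0$, non-singular scatter matrices and the same MCM are equal.
\end{theorem}

Thus, for Gaussian processes, the hypothesis of equal spatial dispersion operators is equivalent to the hypothesis of equal covariance operators.

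\section{Consequences for principal component analysis}

\subsection{Estimation of a principal subspace}

Suppose that $\lambda_1\ge\cdots\ge\lambda_r>\lambda_{r+1}\ge\cdots$, and let $\Pi$ be the orthogonal projector onto the span of $e_1,\ldots,e_r$. Given an estimate $\hat\Gamma\in\A$, let $\hat\Pi$ be a nearest orthogonal projector of rank $r$. For matrices this is the projector onto $r$ leading eigenvectors of $\hat\Gamma$; see e.g.\ \citet[Proposition 1(ii)]{hong}.

\begin{proposition}\label{p:pca}
Under the assumptions of Theorem \ref{t:ell}(i),
\[
\|\hat\Pi-\Pi\|\le\frac2c\cdot\frac{\lambda_r}{\lambda_r-\lambda_{r+1}}\cdot\frac{\|\hat\Gamma-\Gamma\|}{\gamma_r}.
\]
\end{proposition}

Taking $\hat\Gamma=\Gamma$ gives Fisher consistency. Moreover, any rate of convergence for $\hat\Gamma$ transfers to $\hat\Pi$. For example, \citet{cardot} prove, under their Assumptions 1--3, that their averaged recursive estimator from $n$ observations satisfies $\E\|\hat\Gamma-\Gamma\|^2=O(1/n)$, with the centre also estimated. For elliptical data it follows that $\E\|\hat\Pi-\Pi\|^2=O(1/n)$, where $\Pi$ is the principal projector of the scatter itself.

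\subsection{A reversal in closed form}

Let $s_1>s_2>0$. Let $X$ be $0$, $\pm s_1^{1/2}e_1$ or $\pm s_2^{1/2}e_2$, each case having probability $1/3$ and the signs being equally likely. The scores are exchangeable and $\lambda_k=s_k/3$. The point $(\gamma_1,\gamma_2)$ of the MCM is the Fermat point of the triangle with vertices $(0,0)$, $(s_1,0)$ and $(0,s_2)$. By the classical construction, it lies on the line from the origin to the apex of the equilateral triangle erected outwards on the hypotenuse. Hence
\[
\frac{\gamma_1}{\gamma_2}=\frac{\lambda_1+\sqrt3\,\lambda_2}{\sqrt3\,\lambda_1+\lambda_2}<1.
\]
The more the first component dominates the variance, the more strongly the MCM prefers the second.

\section{Conclusion}

The MCM orders principal components correctly at elliptical distributions, with a sharp bound on the contraction of each relative gap. It also does so for a broad class of independent scores. Symmetry, independence and identical distribution of the scores are not enough on their own.

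Two questions are not settled here. First, Theorem \ref{t:iid} gives a sufficient condition and a counterexample, but does not characterize the i.i.d.\ score laws for which the MCM preserves order. Second, the proof of Theorem \ref{t:ident} uses the form of the Gaussian and $t$ densities, and we do not know whether the MCM determines the scatter for every fixed radial distribution.

\appendix
\renewcommand{\thesection}{S\arabic{section}}
\section{Supplementary Material: proofs}

\subsection{Proof of Proposition \ref{p:basic}}

By \eqref{e:loss}, $\psi(y+K)\le(1+K)\psi(y+1)$ for $y,K>0$. So on a bounded set of operators $A$, the function $\rho(\|Z-A\|)$ has an integrable Lipschitz constant. Hence $M$ is finite and continuous, and (ii) follows by dominated convergence.

The loss is convex and strictly increasing, and $A\mapsto\|Z-A\|$ is strictly convex along any line that misses $Z$. Every line misses $Z$ with positive probability, so $M$ is strictly convex. The integrand of $M(A)$ is at least $\psi(1)(\|A\|-K-1)-\rho(K)$ when $\|Z\|\le K$, and at least $-\psi(\|Z\|)\|A\|$ otherwise. Choose $K$ so large that
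\[
\E\{\psi(\|Z\|);\,\|Z\|>K\}<\psi(1)\,\PP(\|Z\|\le K).
\]
Then $M(A)\to\infty$ as $\|A\|\to\infty$. A continuous, strictly convex function with this property has a unique minimizer on any Hilbert space.

By sign symmetry and uniqueness, $\Gamma$ commutes with the reflection of each coordinate, so it is diagonal. Replacing a negative $\gamma_k$ by $|\gamma_k|$ does not increase $\|Z-\Gamma\|$, so uniqueness gives $\gamma_k\ge0$. \qed

\subsection{Proof of Proposition \ref{p:compare}}

Put $V=(1-\theta)e_i\otimes e_i-(1+\theta)e_j\otimes e_j$. Then $\LL_\theta$ consists of the diagonal operators orthogonal to $V$, and
\[
\langle Z,V\rangle=\Delta-\theta S,\qquad
\langle\Gamma,V\rangle=\gamma_i-\gamma_j-\theta(\gamma_i+\gamma_j).
\]
By \eqref{e:deriv}, $M'(A_\theta;V)=-B_\theta$. So for a small $\epsilon$ with the sign of $B_\theta$, the operator $A=A_\theta+\epsilon V$ satisfies $M(\Gamma)\le M(A)<M(A_\theta)$. By convexity, $M<M(A_\theta)$ on the segment from $\Gamma$ to $A$. This segment consists of diagonal operators and cannot meet $\LL_\theta$. Therefore $\langle\Gamma,V\rangle$ has the sign of $\langle A,V\rangle=\epsilon\|V\|^2$. \qed

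\subsection{Proof of Proposition \ref{p:quad}}

Put $b=1-c>1/2$, $u=s(c-s)$ and $N=(1-s)q=2b-4u/3$. Since $u\le c^2/4$, we have $q>0$. It suffices to show that
\[
R=8q(q-1)(1+s^2)-\{2q(1+s)-(1+c)\}^2\ge0,
\]
for this forces $q\ge1$, and $-R$ is the discriminant of the quadratic form. We use
\[
(1+c)^2=8b^2,\qquad 2(1+s^2)-(1+s)(1+c)=b(1-s)-2u.
\]
Expanding gives $R=4N^2-4q\{b(1-s)-2u\}-8b^2$, and so
\begin{align*}
(1-s)R&=4(1-s)(N-2b)(N+b)+8Nu\\
&=16bus-\tfrac{32}{9}u^2(1+2s)\\
&=16s^2(c-s)\bigl\{b-\tfrac29(c-s)(1+2s)\bigr\}.
\end{align*}
Here $0\le c-s<1$ and $0<1+2s<2$, so the last factor exceeds $1/2-4/9>0$. \qed

\subsection{Proof of Theorem \ref{t:ell}(i)}

Rotation invariance gives $\PP(\beta_k=0,\ \beta_l\ne0)=0$ for all $k\neq l$. Since $X\ne0$ almost surely, all scores are non-zero almost surely. Thus $Z$ is almost surely not diagonal, and \eqref{e:deriv} applies at every diagonal operator. In particular,
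\begin{equation}\label{e:est}
\E\{(X_k^2-\gamma_k)\,w(\|Z-\Gamma\|)\}=0,
\end{equation}
so $\gamma_k>0$. If $\lambda_i=\lambda_j$, then interchanging $e_i$ and $e_j$ preserves the law of $X$, and $\gamma_i=\gamma_j$ by uniqueness.

Now let $\lambda_i>\lambda_j$, and put
\[
\eta=\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}\in(0,1),\qquad\theta=c\eta.
\]
By Proposition \ref{p:compare}, it is enough to prove that $B_\theta>0$. Write $(\beta_i,\beta_j)=r(\cos\alpha,\sin\alpha)$, and condition on $r>0$ and on the other scores. Then $\alpha$ is uniform, and the quantities $g$, $T$ and $C$ in \eqref{e:D}, taken at $A=A_\theta$, are fixed. We show that the conditional expectation in \eqref{e:B} is positive.

\medskip\noindent\emph{Step 1: reduction to an integral.}
Put $t=\Delta/S$. From $r^2=X_i^2/\lambda_i+X_j^2/\lambda_j$ we obtain
\[
S=S(t)=\frac{\ell}{1-\eta t},\qquad\ell=\frac{2\lambda_i\lambda_jr^2}{\lambda_i+\lambda_j}.
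\]
Let $\phi$ be the polar angle of $(X_i,X_j)$. Then $d\phi/d\alpha=(\lambda_i\lambda_j)^{1/2}r^2/S$ and $t=\cos2\phi$. So $t$ has a density proportional to $S(t)(1-t^2)^{-1/2}$, and the conditional expectation is a positive multiple of
\begin{equation}\label{e:J}
J=\int_{-1}^1\frac{(t-\theta)W(t)}{\sqrt{1-t^2}}\,dt,\qquad W=S^2w(D).
\end{equation}
The $2\times2$ block of $Z$ has rank one, while that of $A_\theta$ has rank zero or two. Hence $D$ is positive and smooth on $[-1,1]$. By \eqref{e:loss}, $\log w(y)$ is a non-increasing, $1$-Lipschitz function of $\log y$. Therefore $W$ is positive and Lipschitz on $[-1,1]$.

\medskip\noindent\emph{Step 2: a differential inequality.}
We have $S'=\eta S/(1-\eta t)>0$ and $\Delta'=(tS)'=S'/\eta$. Differentiating \eqref{e:D} and using $\theta/\eta=c$ gives
\begin{equation}\label{e:elastic}
\frac{D'}{D}=\frac{S\{S+T-(1+c)g\}}{D^2}\cdot\frac{S'}{S}.
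\end{equation}
Let $s=\theta t$, and let $q$ be as in Proposition \ref{p:quad}. By \eqref{e:D},
\begin{align*}
qD^2-S\{S+T-(1+c)g\}
={}&(q-1)S^2-\{2q(1+s)-(1+c)\}gS+2q(1+\theta^2)g^2\\
&+(2q-1)TS+qC.
\end{align*}
This is non-negative by Proposition \ref{p:quad}, because $\theta^2\ge s^2$. Thus $D'/D\le qS'/S$. The properties of $\log w$ noted in Step 1 now give, for almost every $t$,
\[
\{\log w(D)\}'\ge-\max(D'/D,0)\ge-qS'/S.
\]
Since $c-s=c(1-\eta t)$, it follows that
\begin{equation}\label{e:W}
\frac{W'}{W}\ge\frac{(2-q)\eta}{1-\eta t}=\frac{\theta(2+4\theta t/3)}{1-\theta t}>0
\end{equation}
almost everywhere.

\medskip\noindent\emph{Step 3: integration by parts.}
Put $m(t)=1-\theta t+\frac49\theta^2(1-t^2)$. Direct differentiation gives
\[
-\frac{d}{dt}\Bigl\{m(t)\sqrt{1-t^2}\Bigr\}
=\frac{t-\theta}{\sqrt{1-t^2}}+\theta(2+4\theta t/3)\sqrt{1-t^2}.
\]
Multiply by $W$ and integrate by parts. The boundary terms vanish, so
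\[
J=\int_{-1}^1\bigl\{mW'-\theta(2+4\theta t/3)W\bigr\}\sqrt{1-t^2}\,dt.
\]
On $(-1,1)$ we have $m>1-\theta t$. By \eqref{e:W}, the integrand is therefore positive almost everywhere, and $J>0$. \qed

\subsection{A continuity property}

Two of the examples use the following observation.

\begin{proposition}\label{p:cont}
Let $\rho(y)=y$, and let $X$ be a bivariate model in the span of $e_1,e_2$, with MCM $\Gamma$. Let $X^{(n)}$ be models in $H$, with outer products $Z^{(n)}$ and MCMs $\Gamma^{(n)}$. If $\E\|Z^{(n)}-Z\|\to0$, then the leading $2\times2$ block of $\Gamma^{(n)}$ tends to $\Gamma$.
\end{proposition}

\begin{proof}
The objective functions differ by at most $2\E\|Z^{(n)}-Z\|$, uniformly on $\A$. Hence $M(\Gamma^{(n)})\to\inf M$. Replacing an operator by its leading block does not increase $M$. So the blocks form a minimizing sequence in a finite-dimensional space, and Proposition \ref{p:basic}(i) shows that they converge to $\Gamma$.
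\end{proof}

\subsection{Proof of Theorem \ref{t:ell}(ii)}

It is enough to treat $c'\in(c,1)$. For small $\eta>0$, put $\lambda_1=1+\eta$, $\lambda_2=1-\eta$ and $\theta=c'\eta$. Let $Y$ be elliptical in $\R^2$ with a constant radius $r$, chosen so that $\ell=1$. Put
\[
g=(2-\sqrt2)/4,\qquad A=g\,\mathrm{diag}(1+\theta,1-\theta),\qquad D=\|Y\otimes Y-A\|.
\]
At $\eta=0$ we have $D^2=1-2g+2g^2=3/4$. By \eqref{e:D} with $T=C=0$, uniformly in $t$,
\[
W=\frac{S^2}{D}=\frac2{\sqrt3}\{1+(2-e_0)\eta t\}+O(\eta^2),
\qquad e_0=\tfrac43\{1-(1+c')g\}.
\]
Since $(1+c)g=(10-6\sqrt2)/7$, we have $\frac43\{1-(1+c)g\}=2-2c$. Hence the integral \eqref{e:J} for $Y$ is
\[
J=\frac{\pi\eta}{\sqrt3}(2-e_0-2c')+O(\eta^2)
=\frac{\pi\eta}{\sqrt3}\Bigl(2-\frac{4g}3\Bigr)(c-c')+O(\eta^2).
\]
Also, as $\eta\to0$,
\[
K=\E\{\langle Y\otimes Y-A,A\rangle/D\}\to2(g-2g^2)/\sqrt3>0.
\]
Fix $\eta$ so small that $J<0$ and $K>0$.

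Let $X$ equal $Y$ with probability $\tau=\|A\|/(\|A\|+K)$, and $0$ otherwise, the choice being independent of $Y$. As $A$ has rank two, $\PP(Z=A)=0$, and $M'(A;A)=(1-\tau)\|A\|-\tau K=0$. The space $\LL_\theta$ is spanned by $A$, so $A=A_\theta$. Now $B_\theta$ is a positive multiple of $J$, and Proposition \ref{p:compare} gives
\[
\gamma_1-\gamma_2<c'\eta(\gamma_1+\gamma_2).
\]
Finally, replace the value $0$ of $X$ by $\epsilon Y$. By Proposition \ref{p:cont}, the strict inequality persists for small $\epsilon>0$. \qed

\subsection{Proof of Theorem \ref{t:exch}}

Take $\theta=0$. For an operator in $\LL_0$, and with the other scores fixed, \eqref{e:D} becomes $D^2=(S-g)^2+g^2+2TS+C$. This depends only on $S$, and is positive for $S>0$. The function $h(S)=Sw(D)=pSD^{p-2}$ satisfies
\begin{equation}\label{e:h}
h'(S)=pD^{p-4}\{(p-1)S^2-pgS+2g^2+pTS+C\}.
\end{equation}

(i) In this range $p^2\le8(p-1)$. The expression in braces is therefore non-negative and vanishes for at most one $S>0$. So $h$ is strictly increasing on $(0,\infty)$.

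Condition on the other scores and on the unordered pair $\{\beta_i^2,\beta_j^2\}=\{u,v\}$, where $u\ge v$. If $u=0$, the integrand of $B_0$ is zero. If $u>0$, the two arrangements are equally likely, and they give
\[
S_1=\lambda_iu+\lambda_jv\ge S_2=\lambda_iv+\lambda_ju>0.
\]
The corresponding values $t_1,t_2$ of $\Delta/S$ satisfy
\[
t_1>0,\qquad t_1+t_2=\frac{2(\lambda_i^2-\lambda_j^2)uv}{S_1S_2}\ge0.
\]
Twice the conditional expectation of $\Delta w(D)$ equals
\[
t_1\{h(S_1)-h(S_2)\}+(t_1+t_2)h(S_2).
\]
Both terms are non-negative. The first is positive if $u>v$, and the second is positive if $v>0$. Moreover $\PP(u>0)>0$, since otherwise exchangeability would give $X=0$ almost surely. Hence $B_0>0$, and Proposition \ref{p:compare} applies because $\psi(0+)=0$.

(ii) Work in $\R^2$ at the identity matrix $I$, so that $g=1$, $T=C=0$ and $D=D(S)=(S^2-2S+2)^{1/2}$. At $S=2+\sqrt2$, the expression in braces in \eqref{e:h} equals $(4+3\sqrt2)(p-4+2\sqrt2)<0$. So there are $s_1>s_2>2$ with $h(s_1)<h(s_2)$.

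For $k=1,2$, let $X=\pm s_k^{1/2}e_k$ with total probability $\tau$ and equally likely signs, and let $X=0$ with probability $1-2\tau$. Then $\lambda_k=\tau s_k$, and the scores are exchangeable with unit variance. The three values of $Z$ are not collinear, and
\[
M'(I;I)=2(1-2\tau)w(\sqrt2)-\tau\sum_{k=1}^2(s_k-2)\,w(D(s_k)).
\]
This vanishes for some $\tau\in(0,1/2)$. For that $\tau$ we have $A_0=I$ and $B_0=\tau\{h(s_1)-h(s_2)\}<0$. Proposition \ref{p:compare} gives $\gamma_1<\gamma_2$. \qed

\subsection{Proof of Theorem \ref{t:iid}}

(i) Take $\theta=0$. Almost surely $Z$ is not diagonal, so Proposition \ref{p:compare} applies. Given the other scores, the weight $w(D)$ is a positive function of $X_i^2+X_j^2$. We can therefore use the reflection argument that is familiar for sign covariance matrices \citep[e.g.][]{raymaekers}.

Put $F(z)=f(e^z)$ and $a_k=\frac12\log\lambda_k$. The density of $(|X_i|,|X_j|)$ is proportional to
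\[
G(x,y)=F(\log x-a_i)\,F(\log y-a_j).
\]
For $x>y>0$, the two arguments of $F$ lie between $\log y-a_i$ and $\log x-a_j$, and the two pairs have the same sum. Log-concavity gives $G(x,y)\ge G(y,x)$. Equality cannot hold almost everywhere, since $\lambda_i^{1/2}|\beta_i|$ and $\lambda_j^{1/2}|\beta_j|$ have different laws. The conditional expectation of $\Delta w(D)$ is a positive multiple of
\[
\iint_{x>y>0}(x^2-y^2)\,w(D)\,\{G(x,y)-G(y,x)\}\,dx\,dy>0.
\]
Hence $B_0>0$.

(ii) First let $d=2$. Multiplying all scores by a constant multiplies the MCM by the square of that constant, so we may normalize their variance at the end. We work again at $I$, and put
\[
D=(S^2-2S+2)^{1/2},\qquad h(S)=S/D,\qquad a(S)=(S-2)/D.
\]
The function $h$ has its unique maximum $\sqrt2$ at $S=2$, and $h>1$ for $S>1$. Also $a(0)=-\sqrt2$, and $0\le a<1$ for $S\ge2$. Both functions tend to $1$ at infinity. Since $M'(I;I)=-\E a(S)$, Proposition \ref{p:compare} shows that it suffices to arrange
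\begin{equation}\label{e:two}
\E a(S)=0,\qquad\E(\Delta/D)<0.
\end{equation}

Let $\delta=\sqrt2-h(2\lambda_1/\lambda_2)\in(0,1/2)$ and $\epsilon=\delta/8$, and fix an integer $K\ge32/\delta^2$. For $L>1$ and $1/2\le\tau\le3/4$, let the scores be i.i.d.\ and symmetric, with
\[
\frac{\lambda_2\beta_1^2}{2}=
\begin{cases}
0&\text{with probability }\tau,\\
1&\text{with probability }\epsilon,\\
L^k&\text{with probability }(1-\tau-\epsilon)/K,\quad k=1,\ldots,K.
\end{cases}
\]
Call these values the levels of a score. The support of $Z$ contains $0$ and positive multiples of $e_1\otimes e_1$ and $e_2\otimes e_2$, so it is not contained in a line. Either $S=0$ or $S\ge2$. At $\tau=3/4$ we have $\E a(S)\le(7-9\sqrt2)/16<0$. At $\tau=1/2$,
\[
\liminf_{L\to\infty}\E a(S)\ge1-(9/16)^2-\sqrt2/4>0.
\]
So for all large $L$ there is a $\tau=\tau_L$ with $\E a(S)=0$.

We split $\E(\Delta/D)$ according to the pair of levels.
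\begin{itemize}
\item The pair $(0,0)$ contributes zero.
\item The pairs $(1,0)$ and $(0,1)$ together contribute $-\tau\epsilon\delta\le-\delta^2/16$.
\item The pair $(1,1)$ contributes at most $\sqrt2\epsilon^2=\sqrt2\delta^2/64$, since $|\Delta|/D\le h(S)$.
\item The pairs $(L^k,L^k)$ have total probability at most $1/(4K)$, and contribute at most $\sqrt2\delta^2/128$.
\item For each remaining pair, $\Delta/D$ tends to $+1$ or $-1$ as $L\to\infty$, according as the first or the second level is larger. A pair and its transpose are equally likely, so these pairs contribute $o(1)$, uniformly in $\tau$.
\end{itemize}
Thus $\E(\Delta/D)\le(3\sqrt2-8)\delta^2/128+o(1)$, and \eqref{e:two} holds for large $L$.

For $d>2$, append further i.i.d.\ scores with $\lambda_k=2^{-k}/n$ for $k\ge3$. The scores are bounded, so Proposition \ref{p:cont} applies. It gives $\gamma_1<\gamma_2$ for large $n$. \qed

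\subsection{Proof of Theorem \ref{t:ident}}

Let $\Gamma$ be the common MCM, and put $D(x)=\|x\otimes x-\Gamma\|$. By Theorem \ref{t:ell}(i), $\Gamma$ has rank at least two, so it is at a positive distance from the operators of rank at most one. Also $D(x)\ge\|x\|^2-\|\Gamma\|$. Hence, for some $\kappa>0$,
\begin{equation}\label{e:low}
D(x)\ge\kappa(1+\|x\|^2),\qquad x\in H.
\end{equation}

(i) Call the laws $P$ and $\tilde P$. By Theorem \ref{t:ell}(i), each covariance has exactly the same eigenspaces as $\Gamma$. So both laws have the form \eqref{e:model} in one basis, with standard normal scores and summable eigenvalues $\lambda_k$ and $\tilde\lambda_k$.

We first show that the laws are equivalent. Work under $P$, and put $D=D(X)$ and $D_k=D(X-X_ke_k)$. Then
\[
D^2-D_k^2=X_k^2(2\|X\|^2-X_k^2-2\gamma_k).
\]
Together with \eqref{e:low}, this gives $|D^{-1}-D_k^{-1}|\le KX_k^2$ for a constant $K$ that does not depend on $k$. Since $D_k$ is independent of $\beta_k$, equation \eqref{e:est} yields
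\[
\frac{\gamma_k}{\lambda_k}-1
=\frac{\E\{(\beta_k^2-1)(D^{-1}-D_k^{-1})\}}{\E D^{-1}}=O(\lambda_k).
\]
Likewise $\gamma_k/\tilde\lambda_k-1=O(\tilde\lambda_k)$. Therefore $\sum_k|\lambda_k/\tilde\lambda_k-1|<\infty$, and the series
\[
L=\frac12\sum_k\Bigl\{\log\frac{\lambda_k}{\tilde\lambda_k}
+\Bigl(\frac1{\lambda_k}-\frac1{\tilde\lambda_k}\Bigr)X_k^2\Bigr\}
\]
converges absolutely in $L^1$ under both laws. By the theorem of \citet{kakutani}, two product measures with equivalent factors are equivalent if the product of the Hellinger affinities of the factors is positive, and the density is then the product of the coordinate densities. Here the affinities are $1-O\{(\lambda_k/\tilde\lambda_k-1)^2\}$. So $d\tilde P/dP=e^L$.

Let $L_0$ be the sum of the same series with $\gamma_k$ in place of $X_k^2$. It converges absolutely because $\gamma_k/\lambda_k$ is bounded. As $D^{-1}$ is bounded, we may combine the equations \eqref{e:est} term by term. This shows that $(L-L_0)/D$ has mean zero under both laws. Consequently
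\[
\E_P\{(L-L_0)(e^L-e^{L_0})/D\}=0.
\]
The integrand is positive unless $L=L_0$. So the density $e^L$ is constant, and $P=\tilde P$.

(ii) Let $\Sigma$ and $\tilde\Sigma$ be the scatter matrices. Put
\[
Q(x)=\frac{\nu+x^\top\Sigma^{-1}x}{\nu+\mathrm{tr}(\Sigma^{-1}\Gamma)},
\]
and define $\tilde Q$ in the same way from $\tilde\Sigma$. The densities are proportional to $Q^{-m}$ and $\tilde Q^{-m}$, where $m=(\nu+d)/2$. Both $Q-1$ and $\tilde Q-1$ are linear functions of $x\otimes x-\Gamma$. By \eqref{e:deriv}, the bounded function $(Q-\tilde Q)/D$ therefore has mean zero under both laws. Hence
\[
\int(Q-\tilde Q)(\tilde Q^{-m}-Q^{-m})D^{-1}\,dx=0,
\]
which forces $Q=\tilde Q$. Setting $x=0$ shows that the denominators agree, and then $\Sigma=\tilde\Sigma$. \qed

\subsection{Proof of Proposition \ref{p:pca}}

Put $\eta=(\lambda_r-\lambda_{r+1})/(\lambda_r+\lambda_{r+1})$. By Theorem \ref{t:ell}(i), the $\gamma_k$ are non-increasing and
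\begin{equation}\label{e:gap}
\frac{\gamma_r-\gamma_{r+1}}{\gamma_r}>\frac{2c\eta}{1+c\eta}
\ge\frac{2c\eta}{1+\eta}=c\,\frac{\lambda_r-\lambda_{r+1}}{\lambda_r}.
\end{equation}
The rest is a standard curvature argument \citep[cf.][]{vu}. The numbers $\pi_k=\langle e_k,\hat\Pi e_k\rangle$ lie in $[0,1]$, and $\sum_{k\le r}(1-\pi_k)=\sum_{k>r}\pi_k=\frac12\|\hat\Pi-\Pi\|^2$. Hence
\[
\langle\Gamma,\Pi-\hat\Pi\rangle
=\sum_{k\le r}\gamma_k(1-\pi_k)-\sum_{k>r}\gamma_k\pi_k
\ge\tfrac12(\gamma_r-\gamma_{r+1})\|\hat\Pi-\Pi\|^2.
\]
Since $\hat\Pi$ is nearest to $\hat\Gamma$, we have $\langle\hat\Gamma,\Pi-\hat\Pi\rangle\le0$. So the left-hand side is at most $\|\hat\Gamma-\Gamma\|\,\|\hat\Pi-\Pi\|$. Combining this with \eqref{e:gap} gives the result. \qed

\begin{thebibliography}{99}

\bibitem[Cardot and Godichon-Baggioni(2017)]{cardot}
Cardot, H. and Godichon-Baggioni, A. (2017). Fast estimation of the median covariation matrix with application to online robust principal components analysis. \emph{TEST} 26, 461--480. arXiv:1504.02852.

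\bibitem[D\"urre et~al.(2016)]{durre}
D\"urre, A., Tyler, D.~E. and Vogel, D. (2016). On the eigenvalues of the spatial sign covariance matrix in more than two dimensions. \emph{Statistics \& Probability Letters} 111, 80--85.

\bibitem[Gervini(2008)]{gervini}
Gervini, D. (2008). Robust functional estimation using the median and spherical principal components. \emph{Biometrika} 95, 587--600.

\bibitem[Godichon-Baggioni and Robin(2022)]{robin}
Godichon-Baggioni, A. and Robin, S. (2022). A robust model-based clustering based on the geometric median and the median covariation matrix. arXiv:2211.08131.

\bibitem[Guillot et~al.(2026)]{guillot}
Guillot, P., Godichon-Baggioni, A., Robin, S. and Sansonnet, L. (2026). Streaming robust covariance estimation and sequential outlier detection. arXiv:2601.03957.

\bibitem[Hong et~al.(2026)]{hong}
Hong, H., Hingee, K.~L., Scealy, J.~L. and Wood, A.~T.~A. (2026). Robust estimation of location in matrix manifolds using the projected Frobenius median. arXiv:2603.05794.

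\bibitem[Kakutani(1948)]{kakutani}
Kakutani, S. (1948). On equivalence of infinite product measures. \emph{Annals of Mathematics} 49, 214--224.

\bibitem[Kemperman(1987)]{kemperman}
Kemperman, J.~H.~B. (1987). The median of a finite measure on a Banach space. In Y.~Dodge (ed.), \emph{Statistical Data Analysis Based on the $L_1$-Norm and Related Methods}, 217--230. North-Holland.

\bibitem[Kraus and Panaretos(2012)]{kraus}
Kraus, D. and Panaretos, V.~M. (2012). Dispersion operators and resistant second-order functional data analysis. \emph{Biometrika} 99, 813--832.

\bibitem[Locantore et~al.(1999)]{locantore}
Locantore, N., Marron, J.~S., Simpson, D.~G., Tripoli, N., Zhang, J.~T. and Cohen, K.~L. (1999). Robust principal component analysis for functional data. \emph{TEST} 8, 1--73.

\bibitem[Marden(1999)]{marden}
Marden, J.~I. (1999). Some robust estimates of principal components. \emph{Statistics \& Probability Letters} 43, 349--359.

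\bibitem[Raymaekers and Rousseeuw(2019)]{raymaekers}
Raymaekers, J. and Rousseeuw, P.~J. (2019). A generalized spatial sign covariance matrix. \emph{Journal of Multivariate Analysis} 171, 94--111.

\bibitem[Vu and Lei(2013)]{vu}
Vu, V.~Q. and Lei, J. (2013). Minimax sparse principal subspace estimation in high dimensions. \emph{Annals of Statistics} 41, 2905--2947.

\end{thebibliography}
\end{document}
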